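\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{prob}{Problem}

\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\X}{\mathsf X}
\newcommand{\dX}{\mathsf{d_X}}
\newcommand{\Y}{\mathfrak Y}
\newcommand{\W}{\mathfrak W}
\newcommand{\Z}{\mathfrak Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\vep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\Ave}{Ave}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Gluing embeddings of balls]{Gluing embeddings of balls: two copies, one copy, and the constant $25/9$}
\author{Claude}
\date{Autonomous unpublished manuscript}
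\subjclass[2020]{46B85, 46B20, 46B09}

\begin{abstract}
Baudier showed that if the balls of a metric space embed into a Banach space $\Y$ with distortion $\lambda$, then the whole space embeds into $\ell_p(\Y)$ with distortion $O(\lambda^2)$. We give the optimal form of this local-to-global principle. Two copies of $\Y$ suffice, with distortion $\lambda+\vep$. One copy does not suffice: there is a proper metric space whose balls embed isometrically into a separable Banach space that contains no bi-Lipschitz copy of the whole space. For locally finite spaces, where one copy is known to be enough, we prove that the optimal loss factor is exactly $25/9$. This improves the bound $3$ of Catrina and Ostrovskii and solves a problem of Ostrovska and Ostrovskii.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a metric space is too large to be embedded into a Banach space in one stroke, a natural strategy is to embed its balls and then assemble the pieces. This may come at two costs: the distortion may grow, and the host space may have to be enlarged. The purpose of this article is to determine both.

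All Banach spaces are real and all balls are closed. Given a metric space $(\X,\dX)$ and a Banach space $\Y$, we denote by $c_\Y(\X)\in[1,\infty]$ the infimum of those $D\ge1$ for which some $f\colon\X\to\Y$ satisfies
\begin{equation}\label{eq:bilip}
\dX(x,y)\le\|f(x)-f(y)\|_\Y\le D\,\dX(x,y)\qquad(x,y\in\X).
\end{equation}
The local counterpart of this parameter is
\[
c^\loc_\Y(\X)=\sup\{c_\Y(B)\colon B\text{ is a ball of }\X\}.
\]
Recall that $\X$ is \emph{proper} if its balls are compact, and \emph{locally finite} if they are finite. It has \emph{bounded geometry} if the cardinality of a ball is bounded in terms of its radius. Our starting point is the following result \cite[Theorem 2]{Bau22}, obtained with the barycentric gluing technique of \cite{Bau07}.

\begin{theo}[Baudier]\label{thm:baudier}
Let $p\in[1,\infty)$. If $\lambda=c_\Y^\loc(\X)$ is finite, then so is $c_{\ell_p(\Y)}(\X)$. Quantitatively, $c_{\ell_1(\Y)}(\X)\le5\lambda(5\lambda+1)$.
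\end{theo}

Much more is known when $\X$ is locally finite. Ostrovskii's finite determinacy theorem \cite{Ost12} states that in this case
\begin{equation}\label{eq:alpha}
c_\Y(\X)\le\alpha\, c_\Y^\loc(\X)
\end{equation}
for a universal constant $\alpha$, which the original proof puts in the thousands. Ostrovska and Ostrovskii \cite{OO19a} introduced logarithmic spiral gluing and showed that $\alpha=1$ works when $\Y$ is an $\ell_p$-sum of nested finite-dimensional spaces. Catrina, Ostrovska and Ostrovskii \cite{COO} showed that it also works when $\X$ lies in Hilbert space and $\Y$ is infinite-dimensional. The best general bound known to us is $\alpha=3$, due to Catrina and Ostrovskii \cite{CO}. It was asked in \cite[Problem 5.1]{OO19a}, and again in \cite[Problem 2]{COO}, whether one can have $c_\Y(\X)>1$ when all finite subsets of a locally finite space $\X$ embed isometrically into $\Y$.

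We prove three results.
\begin{enumerate}[(1)]
\item For all $\X$, $\Y$ and $p$ we have $c_{\Y\oplus_p\Y}(\X)\le c_\Y^\loc(\X)$ (Theorem \ref{thm:two}). Thus Theorem \ref{thm:baudier} holds with two summands and with no loss.
\item Two summands cannot be reduced to one, even for proper spaces and whatever the distortion allowed (Theorem \ref{thm:proper}).
\item The least universal constant in \eqref{eq:alpha} is $25/9$ (Theorems \ref{thm:upper} and \ref{thm:lower}). It is attained by a space with bounded geometry and a renorming of $\ell_2$.
\end{enumerate}
Section \ref{sec:gluing} contains the embedding theorems. Section \ref{sec:traces} develops the tools for the lower bounds, which are proved in Sections \ref{sec:lower} and \ref{sec:proper}.

\section{Slow gluing along a path of embeddings}\label{sec:gluing}

The next lemma is an abstract form of the logarithmic spiral gluing of \cite{OO19a}; see also \cite{COO,CO}. Fix $x_0\in\X$ and $\vep>0$. We write $r(x)=\dX(x_0,x)$, and $B_s=B_\X(x_0,e^{s/\vep})$ for $s\ge0$.

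\begin{lemm}\label{lem:glue}
Let $\Z$ be a Banach space and let $h_s\colon B_s\to\Z$, $s\ge0$, be maps such that for all $x,y\in B_s$ and $s'\ge s$,
\[
a\,\dX(x,y)\le\|h_s(x)-h_s(y)\|\le b\,\dX(x,y),\qquad \|h_{s'}(x)-h_s(x)\|\le M(s'-s)r(x).
\]
Then there is $F\colon\X\to\Z$ such that for all $x,y\in\X$,
\[
(a-M\vep)\dX(x,y)\le\|F(x)-F(y)\|\le(b+M\vep)\dX(x,y).
\]
\end{lemm}

\begin{proof}
Let $s(x)=\vep\log\max\{1,r(x)\}$, so that $x\in B_{s(x)}$, and put $F(x)=h_{s(x)}(x)$. If $r(y)\le r(x)$, then
\[
F(x)-F(y)=\big(h_{s(x)}(x)-h_{s(x)}(y)\big)+\big(h_{s(x)}(y)-h_{s(y)}(y)\big).
\]
The last bracket has norm at most $Mr(y)(s(x)-s(y))\le M\vep(r(x)-r(y))\le M\vep\,\dX(x,y)$.
\end{proof}

\subsection{Two copies of the host space suffice}

Our first application stays close to \cite{OO19a}. What we add is that local finiteness plays no role, and that two summands can be used alternately.

\begin{theo}\label{thm:two}
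For every metric space $\X$, every Banach space $\Y$ and every $p\in[1,\infty]$,
\[
c_{\Y\oplus_p\Y}(\X)\le c_\Y^\loc(\X).
\]
\end{theo}

\begin{proof}
Let $\lambda>c^\loc_\Y(\X)$. For $k\ge0$ choose $f_k\colon B_{k+1}\to\Y$ vanishing at $x_0$ and satisfying \eqref{eq:bilip} with $D=\lambda$. View $f_k$ as a map into the first summand if $k$ is even, and into the second if $k$ is odd. For $t\in[0,1]$ define on $B_{k+t}$
\[
h_{k+t}=\frac{(1-t)f_k+tf_{k+1}}{\|(1-t,t)\|_p}.
\]
The definitions agree at integer parameters, the coefficients are Lipschitz in $t$, and $\|f_k(x)\|\le\lambda r(x)$. Hence Lemma \ref{lem:glue} applies with $a=1$, $b=\lambda$, and $M$ independent of $\vep$. Let $\vep\to0$.
\end{proof}

\begin{coro}\label{cor:lp}
If $\Y$ is $\ell_p$ or $L_p[0,1]$ with $p\in[1,\infty]$, or $\mathrm c_0$, then $c_\Y(\X)=c_\Y^\loc(\X)$ for every metric space $\X$.
\end{coro}

By \cite{OO19b}, the infimum defining $c_{\ell_p}(\X)$ need not be attained in Corollary \ref{cor:lp} when $p\ne2,\infty$.

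\subsection{Locally finite spaces: gluing with a negative weight}

In \cite{CO} one moves between two local embeddings through positive combinations, after a Ramsey extraction in the manner of Brunel and Sucheston \cite{BS}. We use the same extraction, but we subtract a small multiple of a third embedding whose index lies between the other two.

\begin{lemm}\label{lem:ramsey}
Let $(u_n)$ be a bounded sequence in a Banach space with $\|u_n\|\ge1$, and let $\eta>0$. There is an infinite set $\mathbb M\subset\bN$ such that for all $i<j<k$ in $\mathbb M$ and $t\in[0,1]$,
\[
\|(1-t)u_i-t(1-t)u_j+tu_k\|\ge\Big(\frac9{25}-\eta\Big)\big(1+t(1-t)\big).
\]
\end{lemm}

\begin{proof}
As functions of $t$, the left-hand sides form a relatively compact subset of $C[0,1]$. By Ramsey's theorem we may assume, after passing to a subsequence, that any two of them are within $\eta$ of each other. Fix $t$, put $\sigma=1-t$ and $\beta=\sigma t\le\frac14$, and let $\mu$ be the supremum of $\|\sigma u_i-\beta u_j+tu_k\|$ over $i<j<k$. It is enough to show that $\mu\ge\frac9{25}(1+\beta)$.

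Let $u=u_{n+2}$, $L=\frac1n\sum_{i=1}^nu_i$ and $R=\frac1n\sum_{j=n+3}^{2n+2}u_j$. Average over the triples $(n+2,j,j+1)$, then over $(i,i+1,n+2)$, and then over $(i,n+2,j)$, with $i$ and $j$ in these ranges. Since $t-\beta=t^2$ and $\sigma-\beta=\sigma^2$, the three vectors
\[
\sigma u+t^2R,\qquad\sigma^2L+tu,\qquad\sigma L-\beta u+tR
\]
have norm at most $\mu+O(1/n)$. Moreover,
\[
\sigma(\sigma u+t^2R)+t(\sigma^2L+tu)-\beta(\sigma L-\beta u+tR)=(\sigma^2+t^2+\beta^2)u=(1-\beta)^2u.
\]
Letting $n\to\infty$ gives $(1+\beta)\mu\ge(1-\beta)^2$. We conclude because $\frac{1-\beta}{1+\beta}\ge\frac35$.
\end{proof}

\begin{theo}\label{thm:upper}
For every locally finite metric space $\X$ and every Banach space $\Y$,
\[
c_\Y(\X)\le\tfrac{25}9\,c_\Y^\loc(\X).
\]
\end{theo}

\begin{proof}
Let $\lambda>c_\Y^\loc(\X)$, and choose $f_n\colon B_n\to\Y$ vanishing at $x_0$ and satisfying \eqref{eq:bilip} with $D=\lambda$. As balls are finite, repeated use of Lemma \ref{lem:ramsey} with $\eta=\vep$ provides infinite sets $\mathbb M_0\supset\mathbb M_1\supset\cdots$ with $\min\mathbb M_k>k$, such that the conclusion of the lemma holds on $\mathbb M_k$ for each of the sequences
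\[
u_n=\frac{f_n(x)-f_n(y)}{\dX(x,y)},\qquad x\ne y\in B_{k+1}.
\]
Pick $n_0<n_1<\cdots$ with $n_i\in\mathbb M_i$. For $k\ge0$ and $t\in[0,1]$ define on $B_{k+t}$
\[
h_{k+t}=\frac{(1-t)f_{n_{2k}}-t(1-t)f_{n_{2k+1}}+tf_{n_{2k+2}}}{1+t(1-t)}.
\]
The three indices belong to $\mathbb M_k$, and the definitions agree at integer parameters. So Lemma \ref{lem:glue} applies with $a=\frac9{25}-\vep$, $b=\lambda$, and $M$ independent of $\vep$. Let $\vep\to0$.
\end{proof}

\section{Normalized traces: an obstruction to gluing}\label{sec:traces}

For the lower bounds we need host spaces in which every embedding behaves like a linear combination of a few prescribed ones. The coefficients will be read off as traces of derivatives. The use of random vectors to produce spaces with few operators goes back to Gluskin \cite{Glu} and Szarek \cite{Sza}.

Hilbertian norms are denoted by $|\cdot|$, and $\bR^d$ is the span of the first $d$ vectors of the canonical basis $(e_i)$ of $\ell_2$. The letter $G$ stands for a standard Gaussian vector, and $A\lesssim B$ means $A=O(B)$. For a linear map $S\colon\bR^d\to\ell_2$ we put
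\[
\tau(S)=\frac1d\sum_{i=1}^d\ip{Se_i}{e_i}.
\]
We will use L\'evy's inequality \cite{MS}: if $\vp$ is uniformly distributed on $S^{d-1}$ and $F$ is $1$-Lipschitz with mean zero, then $\mathbb P(|F(\vp)|>t)\le2e^{-cdt^2}$, where $c>0$ is universal.

\subsection{A rigid system of unit vectors}

\begin{lemm}\label{lem:bessel}
Let $\Psi\subset\ell_2$ be a set of unit vectors with $|\ip\psi{\psi'}|\le\mu$ whenever $\psi\ne\psi'$.
\begin{enumerate}[(i)]
\item If $A\subset\Psi$ is finite, then $\sum_{\psi\in A}\ip x\psi^2\le(1+\mu\#A)|x|^2$ for all $x\in\ell_2$.
\item If $S\colon\bR^r\to\ell_2$ has norm at most $1$ and $2r\mu\le\eta^2$, then at most $2r/\eta^2$ vectors $\psi\in\Psi$ satisfy $|S^*\psi|>\eta$.
\end{enumerate}
\end{lemm}

\begin{proof}
The Gram matrix of $A$ has norm at most $1+\mu\#A$, which gives (i). If $m$ vectors satisfy $|S^*\psi|>\eta$, then summing (i) over $x=Se_1,\dots,Se_r$ gives $m\eta^2\le r(1+\mu m)\le r+m\eta^2/2$.
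\end{proof}

\begin{lemm}\label{lem:rigid}
There exist $d_0\ge1000$ and disjoint sets $\Phi_{d,j}\subset S^{d-1}$ of cardinality $d^9$, for $d\ge d_0$ and $1\le j\le d$, with the following properties. Here $\Phi_d=\bigcup_j\Phi_{d,j}$ and $\Phi=\bigcup_d\Phi_d$.
\begin{enumerate}[(a)]
\item If $\vp\in\Phi_d$, and $\psi\in\Phi\setminus\{\vp\}$ or $\psi\in\{e_1,e_2,\dots\}$, then $|\ip\vp\psi|\le d^{-1/3}$.
\item $\Ave_{\vp\in\Phi_{d,j}}\ip\vp y^4\le4|y|^4/d^2$ for all $y\in\bR^d$.
\item For every linear map $S\colon\bR^d\to\ell_2$, all but at most $4d^5$ vectors $\vp\in\Phi_d$ satisfy
\[
\sup_{\psi\in\Phi}|\ip{S\vp-\tau(S)\vp}\psi|\le2d^{-1/8}\|S\|.
\]
\end{enumerate}
\end{lemm}

\begin{proof}
Choose all the vectors independently and uniformly on their spheres, and call $d$ the \emph{level} of the members of $\Phi_d$. At each level we exclude three events. Their probabilities will be bounded by summable sequences that do not depend on $d_0$, so for large $d_0$ there is an outcome avoiding all of them.

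It is enough to check (a) when $\psi$ has level at most $d$ or is one of $e_1,\dots,e_d$. This is a polynomial number of conditions, each failing with probability at most $2e^{-cd^{1/3}}$.

For (b), Hoeffding's inequality shows that, outside an event of probability at most $2d^5e^{-d/2}$, every entry of each tensor $\Ave_{\Phi_{d,j}}\vp^{\otimes4}$ is within $d^{-4}$ of its expectation. The average in (b) is then at most
\[
\frac{3|y|^4}{d(d+2)}+\frac{\|y\|_1^4}{d^4}\le\frac{4|y|^4}{d^2}.
\]

For (c) put $\eta=d^{-1/8}$. Subtracting $\tau(S)$ times the inclusion and rescaling, it suffices to treat $S$ with $\tau(S)=0$ and $\|S\|\le1$, and to show that at most $4d^5$ vectors $\vp\in\Phi_d$ admit a $\psi\in\Phi$ with $|\ip{S\vp}\psi|>\eta$. We count these vectors according to the level of $\psi$.

\smallskip
\noindent\underline{Case 1.} $\psi$ has level greater than $d^4$.

By (a) and Lemma \ref{lem:bessel}(ii) with $r=d$ and $\mu=d^{-4/3}$, at most $2d^{5/4}$ such $\psi$ satisfy $|S^*\psi|>\eta$. For each of them, the same lemma with $r=1$ and $\mu=d^{-1/3}$ shows that at most $2d^{1/4}$ vectors $\vp\in\Phi_d$ satisfy $|\ip\vp{S^*\psi}|>\eta$. This accounts for at most $4d^{3/2}\le d^5$ vectors.

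\smallskip
\noindent\underline{Case 2.} $\psi$ has level at most $d^4$.

There are at most $d^{44}$ such $\psi$, and we may compose $S$ with the projection onto $\bR^{d^4}$. Fix in advance an $\eta/2$-net $\mathcal N$, for the operator norm, in the set of contractions $\bR^d\to\bR^{d^4}$ with $\tau=0$. We can take $\#\mathcal N\le(1+4/\eta)^{d^5}$.

Suppose that for some $S$ this case accounts for $3d^5$ vectors $\vp$. Then there are $S_0\in\mathcal N$ and an assignment $\vp\mapsto\psi(\vp)$ on these vectors such that
\begin{equation}\label{eq:bad}
|\ip{S_0\vp}{\psi(\vp)}|>\eta/2.
\end{equation}
A directed graph with out-degrees at most $1$ is $3$-colorable once its loops are removed. Hence some set $A$ of $d^5$ of these vectors satisfies $\psi(\vp)\notin A\setminus\{\vp\}$ for all $\vp\in A$.

Now fix $S_0$, and fix the indices of the members of $A$ and of the vectors $\psi(\vp)$. Conditionally on the vectors outside $A$, the events \eqref{eq:bad} for $\vp\in A$ are independent. By L\'evy's inequality each has probability at most $2e^{-cd^{3/4}/16}$. Indeed, when $\psi(\vp)=\vp$ the function $\ip{S_0\vp}\vp$ is $2$-Lipschitz with mean $\tau(S_0)=0$, and otherwise the function is linear in $\vp$. By the union bound, our supposition has probability at most
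\[
\big((1+4/\eta)\cdot d^{54}\cdot2e^{-cd^{3/4}/16}\big)^{d^5},
\]
which is summable.
\end{proof}

The sets $\Phi_{d,j}$ are fixed for the rest of the article.

\subsection{The trace of a derivative is concentrated}

Let $\bN_0=\bN\cup\{0\}$ and $\cH=\ell_2(\bN_0;\ell_2)$. For a linear map $T=(T_n)_{n\ge0}\colon\bR^d\to\cH$ we write $\tau(T)=(\tau(T_n))_{n\ge0}$. Note that $\|\tau(T)\|_2\le d^{-1/2}\|T\|_{HS}\le\|T\|$.

We recall two classical facts \cite{Bog}. The Gaussian Poincar\'e inequality states that $\operatorname{Var}h(G)\le\bE|\nabla h(G)|^2$. Gaussian integration by parts shows that if $u\colon\bR^d\to\bR^d$ is Lipschitz, then $\ip G{u(G)}-\dv u(G)$ has mean zero and second moment $\bE|u(G)|^2+\bE\tr(u'(G)^2)$.

\begin{lemm}\label{lem:conc}
If $g=(g_n)_{n\ge0}\colon\bR^d\to\cH$ is $L$-Lipschitz and $a=\bE\,\tau(g'(G))$, then $a_n=\frac1d\bE\ip{g_n(G)}G$ and
\[
\bE\|\tau(g'(G))-a\|_\infty\lesssim Ld^{-1/4}.
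\]
\end{lemm}

\begin{proof}
Assume that $L=1$ and $g(0)=0$. Let $u_n$ be $g_n$ followed by the projection onto $\bR^d$. Then $\sum_n|u_n(x)|^2\le|x|^2$, $\|u_n'\|\le1$ and $\sum_n\|u_n'\|_{HS}^2\le d$. Put $h_n(x)=\ip x{u_n(x)}/d$. Since $\tau(g_n')=\dv u_n/d$, integration by parts gives $a_n=\bE h_n(G)$ and
\begin{equation}\label{eq:skor}
\sum_n\bE\big(\tau(g_n'(G))-h_n(G)\big)^2\le\frac2d.
\end{equation}
Let $w_n=h_n(G)-a_n$. We have $|\nabla h_n(x)|\le2|x|/d$ and $\sum_nw_n^2\le(1+|G|^2/d)^2$. The Poincar\'e inequality gives first $\bE w_n^2\le4/d$, and then
\[
\bE w_n^4\le(\bE w_n^2)^2+4\,\bE\big[w_n^2|\nabla h_n(G)|^2\big]\le\bE\Big[\Big(\frac4d+\frac{16|G|^2}{d^2}\Big)w_n^2\Big].
\]
Hence $\sum_n\bE w_n^4\lesssim1/d$, and so $\bE\sup_n|w_n|\lesssim d^{-1/4}$. Together with \eqref{eq:skor} this proves the lemma.
\end{proof}

\section{The optimal factor in the finite determinacy theorem}\label{sec:lower}

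We now show that Theorem \ref{thm:upper} cannot be improved. In particular, \cite[Problem 5.1]{OO19a} has a positive answer.

\begin{theo}\label{thm:lower}
There exist a Banach space $\Y$ isomorphic to $\ell_2$ and a metric space $\X$ with bounded geometry such that every finite subset of $\X$ embeds isometrically into $\Y$, and $c_\Y(\X)=25/9$.
\end{theo}

\subsection{The construction}

For $a=(a_n)_{n\ge0}\in\mathrm c_0(\bN_0)$ define
\begin{align*}
U(a)&=\sup_{F\subset\bN,\ \#F\le2}\Big(\sum_{n\in F}|a_n|+\Big|a_0-\sum_{n\in F}a_n\Big|\Big),\\
L_\theta(a)&=\sup_{n\ge1}|(1+\theta)a_n-\theta a_0|.
\end{align*}
Let $(N_j)_{j\ge1}$ enumerate the seminorms $U$ and $L_\theta$, $\theta\in\{-1\}\cup(\mathbb Q\cap[0,1])$. Each $N_j$ is bounded by $5\|\cdot\|_\infty$, and takes the value $1$ at the indicator of $\{0,n\}$ for every $n\ge1$. For $y\in\cH$ put
\[
\|y\|_\Phi=\sup_{n\ge0}\ \sup_{\psi\in\Phi}|\ip{y_n}\psi|,\qquad
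\|y\|_N=\sup_{d,j}\ \sup_{\psi\in\Phi_{d,j}}N_j\big((\ip{y_n}\psi)_{n\ge0}\big).
\]
Then $\|y\|_N\le5\|y\|_\Phi\le5|y|$. The host space is
\[
\Y=\{y\in\cH\colon y_n\in\bR^n\text{ for all }n\ge1\},\qquad\|y\|_\Y=\max\Big\{\frac{|y|}{10\sqrt2},\ \|y\|_N\Big\},
\]
and it is isomorphic to $\ell_2$. On $\ell_2$ consider the norm
\[
\|x\|_\W=\max\Big\{\frac{|x|}{10},\ \sup_{\psi\in\Phi}|\ip x\psi|\Big\}\le|x|.
\]
We have $\|\vp\|_\W=1$ for $\vp\in\Phi$, and $\|e_i\|_\W=\frac1{10}$ by Lemma \ref{lem:rigid}(a). The metric space is the group
\[
\X=\{x\in\ell_2\colon x_i\in i\bZ\text{ for all }i\ge1\}
\]
with the metric induced by $\|\cdot\|_\W$. Its balls are finite and its metric is translation invariant, so it has bounded geometry.

The map that places $x\in\bR^n$ in the coordinates $0$ and $n$ of $\cH$ is an isometry from $(\bR^n,\|\cdot\|_\W)$ into $\Y$. Every finite subset of $\X$ lies in some $\bR^n$, and therefore embeds isometrically into $\Y$. By Theorem \ref{thm:upper}, $c_\Y(\X)\le25/9$.

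\subsection{Extracting a path of coefficients}

\begin{prop}\label{prop:path}
Assume that $f\colon\X\to\Y$ satisfies \eqref{eq:bilip} with $D<3$. Then there is a bounded sequence $(a^d)$ in $\mathrm c_0(\bN_0)$ such that, as $d\to\infty$,
\begin{enumerate}[(i)]
\item $a^d_n\to0$ for every $n\ge1$,
\item $\|a^{d+1}-a^d\|_\infty\to0$,
\item $1-o(1)\le N_j(a^d)\le D+o(1)$ for every fixed $j$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $f(0)=0$ and that $d$ is large. We begin by smoothing $f$. Let $\pi$ round the $i$-th coordinate of a finitely supported vector to a nearest multiple of $i$, so that $|z-\pi z|\le d^{3/2}$ for $z\in\bR^d$. On $\bR^d$ define
\[
F^d(x)=d^{-3}f(\pi(d^3x)),\qquad g^d(x)=\bE F^d(x+G/d).
\]
For all $x,x'\in\bR^d$,
\begin{equation}\label{eq:F}
\|x-x'\|_\W-2d^{-3/2}\le\|F^d(x)-F^d(x')\|_\Y\le D\|x-x'\|_\W+6d^{-3/2},
\end{equation}
and consequently
\begin{equation}\label{eq:gF}
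\sup_x\|g^d(x)-F^d(x)\|_\Y\lesssim d^{-1/2}.
\end{equation}
The map $g=g^d$ is smooth. If $|v|=1$ and $\gamma=\ip Gv$, then $G-\gamma v$ is independent of $\gamma$, so
\[
g'(x)v=d\,\bE\Big[\gamma\Big(F^d\Big(x+\frac Gd\Big)-F^d\Big(x+\frac{G-\gamma v}d\Big)\Big)\Big].
\]
By \eqref{eq:F}, $\|g'(x)v\|_\Y\le D\|v\|_\W+6d^{-1/2}\le3\|v\|_\W$. For the Hilbertian norms this gives
\begin{equation}\label{eq:HS}
\|g'(x)\|\le30\sqrt2,\qquad|g'(x)e_i|\le3\sqrt2\quad(1\le i\le d).
\end{equation}
We set $a^d=\bE\,\tau(g'(G))$. This sequence is bounded in $\ell_2(\bN_0)$.

\smallskip
\noindent\underline{Proof of (i).} The $n$-th component of $g$ takes its values in $\bR^n$, so $|a_n^d|\le3\sqrt2\,n/d$.

\smallskip
\noindent\underline{Proof of (ii).} Let $\tilde G=G+\gamma e_{d+1}$, where $\gamma$ is an independent standard Gaussian variable, and let $\kappa=d^3/(d+1)^3$. Since $F^{d+1}(\kappa G)=\kappa F^d(G)$, \eqref{eq:F} and \eqref{eq:gF} give
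\[
|g^{d+1}(\tilde G)-g^d(G)|\lesssim|\gamma|+|G|/d+d^{-1/2}.
\]
By Lemma \ref{lem:conc}, independence, and the Cauchy--Schwarz inequality,
\[
(d+1)a_n^{d+1}-d\,a_n^d=\bE\ip{g^{d+1}_n(\tilde G)-g^d_n(G)}{\tilde G}=O(\sqrt d)
\]
uniformly in $n$. Thus $\|a^{d+1}-a^d\|_\infty\lesssim d^{-1/2}$.

\smallskip
\noindent\underline{Proof of (iii).} Write $a\otimes\vp=(a_n\vp)_{n\ge0}\in\cH$. Let $T\colon\bR^d\to\cH$ have norm at most $1$. Since $\sum_n\|T_n\|_{HS}^2\le d$, at most $d^{5/4}$ components satisfy $\|T_n\|>d^{-1/8}$. Applying Lemma \ref{lem:rigid}(c) to these components, and the trivial bound to the others, we get
\begin{equation}\label{eq:scalar}
\Ave_{\vp\in\Phi_{d,j}}\|T\vp-\tau(T)\otimes\vp\|_\Phi\le2d^{-1/8}+2\cdot\frac{4d^5\cdot d^{5/4}}{d^9}=o(1).
\end{equation}

Let $\vp$ be uniformly distributed in $\Phi_{d,j}$ and independent of $G$. With $h=d^{-1/4}$, consider the random vector
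\[
\Delta=\frac{g(G+h\vp)-g(G)}h=\int_0^1g'(G+th\vp)\vp\,dt.
\]
By \eqref{eq:F} and \eqref{eq:gF}, every outcome satisfies
\begin{equation}\label{eq:Delta}
1-O(d^{-1/4})\le\|\Delta\|_\Y\le D+O(d^{-1/4}).
\end{equation}
The laws of $(G+th\vp,\vp)$ and $(G,\vp)$ are within $h$ in total variation, and $g'$ is bounded. Hence \eqref{eq:scalar} and Lemma \ref{lem:conc} yield
\[
\bE\|\Delta-a^d\otimes\vp\|_\Phi\le\bE\|g'(G)\vp-\tau(g'(G))\otimes\vp\|_\Phi+\bE\|\tau(g'(G))-a^d\|_\infty+O(h)=o(1).
\]
Lemma \ref{lem:rigid}(b) implies that $\Ave_\vp\ip\vp y^2\le2|y|^2/d$. By \eqref{eq:HS} it follows that $\bE|g'(G)\vp|^2\le36$, and so $\bE|\Delta|\le6+o(1)$.

By Markov's inequality there is an outcome with $|\Delta|\le12$ and $\|\Delta-a^d\otimes\vp\|_\Phi=o(1)$. Since $12<10\sqrt2$, \eqref{eq:Delta} forces $\|\Delta\|_\Y=\|\Delta\|_N$ for this outcome. Finally, Lemma \ref{lem:rigid}(a) gives $\|a^d\otimes\vp\|_N=N_j(a^d)+O(d^{-1/3})$. Therefore $\|\Delta\|_\Y=N_j(a^d)+o(1)$, and (iii) follows from \eqref{eq:Delta}.
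\end{proof}

\subsection{The cost of a transition}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
It remains to show that $D\ge25/9$ in Proposition \ref{prop:path}. Let $m_1^d\ge m_2^d$ be the two largest terms of the sequence $(|a_n^d|)_{n\ge1}$. Then $m_1^d=L_0(a^d)\ge1-o(1)$. If $\liminf_d(m_1^d-m_2^d)$ were positive, then by (ii) the index at which $m_1^d$ is attained would be eventually constant, contradicting (i). So $m_1^d-m_2^d\to0$ along a subsequence.

From now on we only use (iii). After changing signs and extracting further, we may assume that $a_0^d\ge0$ and that the limits
\[
c=\lim_da_0^d,\qquad u=\lim_d\Big(\sup_{n\ge1}a_n^d\Big),\qquad v=\lim_d\Big(\sup_{n\ge1}(-a_n^d)\Big)
\]
exist. The seminorms $L_{-1}$ and $L_0$ give $c\ge1$ and $\max\{u,v\}\ge1$. Since $U(a)\ge a_0-2a_n$ for all $n\ge1$, we have $c+2v\le D<3$. Hence $v<1\le u$. The two largest terms therefore eventually come from positive coordinates, and both tend to $u$. Since $U(a)\ge2a_m+2a_n-a_0$ for distinct $m,n\ge1$, we obtain $4u-c\le D$.

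The seminorms $L_\theta$ now give, for rational $\theta\in[0,1]$ and then for all $\theta\in[0,1]$,
\begin{align*}
1&\le\max\{(1+\theta)u-\theta c,\ (1+\theta)v+\theta c\}\\
&\le\max\Big\{(1+\theta)\frac{D+c}4-\theta c,\ (1+\theta)\frac{D-c}2+\theta c\Big\}.
\end{align*}
For $\theta=\frac{3c-D}{5c+D}\in[0,1]$ the last two expressions coincide, and we get
\[
1\le\frac{c(3D-c)}{5c+D}=\frac{9D}{25}-\frac{(3D-5c)^2}{25(5c+D)}\le\frac{9D}{25}.\qedhere
\]
\end{proof}

\section{Embeddability of proper spaces is not locally determined}\label{sec:proper}

Proper spaces are the closest relatives of locally finite ones, and one might expect \eqref{eq:alpha} to extend to them with a larger constant. In fact the second summand in Theorem \ref{thm:two} is already indispensable for this class.

\begin{theo}\label{thm:proper}
There exist a proper metric space $\X$ and a separable Banach space $\Y$ such that every ball of $\X$ embeds isometrically into $\Y$, but $\X$ admits no bi-Lipschitz embedding into $\Y$.
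\end{theo}

We will attach to each embedding a sequence of signs that stays constant as one travels through $\X$. Traces in different dimensions are tied together by the device that Enflo \cite{Enf} and Davie \cite{Dav} used for the approximation problem. This will prevent the signs from being compatible both near the origin and far from it.

\subsection{The construction}

Let $q=5/2$, so that $\frac12-\frac1q=\frac1{10}$. The indices $k$ and $l$ range over the integers from $k_0$ on, where $2^{k_0}\ge d_0$. Put $d_k=2^k$ and $\delta_k=d_k^{-1/10}$.

Let $V$ be the algebraic orthogonal sum of a line $\bR e$, with $|e|=1$, and of two copies $H_k$ and $H_k'$ of $\bR^{d_k}$ for each $k$. Let $P_k$ and $P_k'$ be the corresponding projections. For $m\ge0$, let $V_m$ be the span of $e$, of all the $H_k$, and of the $H_k'$ with $k\le m$.

For each $k$ let $(v_{k,i})_{i\le4d_k}$ be an orthonormal basis of $K_k=H_k\oplus H_k'\oplus H_{k+1}$, to be chosen in Lemma \ref{lem:link}. Define
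\[
\|x\|_\Z=\Big(|\ip xe|^q+\sum_{k,i}|\ip x{v_{k,i}}|^q\Big)^{1/q}\le\sqrt2\,|x|.
\]
The projections $P_k$ and $P_k'$ are continuous for this norm. More precisely, H\"older's inequality gives $(\sum_k\delta_k^q|P_kx|^q)^{1/q}\le2\|x\|_\Z$, and likewise for the $P_k'$. Regard $\Psi_k=\Phi_{d_k,1}$ as a subset of $H_k$, and for $x\in H_k$ put
\begin{equation}\label{eq:nu}
\nu_k(x)=k\delta_k\max_{A\subset\Psi_k,\ \#A\le k^{10}}\Big(\sum_{\psi\in A}|\ip x\psi|^q\Big)^{1/q}\le k^5\delta_k\max_{\psi\in\Psi_k}|\ip x\psi|.
\end{equation}
Let $\W$ be the completion of $V$ for the norm
\[
\|x\|_\W=\|x\|_\Z+\Big(\sum_k\nu_k(P_kx)^q\Big)^{1/q}\lesssim|x|.
\]
The operators $\Lambda_k=2P_{k+1}-4P_k$ and $\Lambda_k'=4P_k'-4P_k$ on $K_k$ have trace zero and norm $4$.

\begin{lemm}\label{lem:link}
The bases can be chosen so that $\sum_k\alpha_k<\infty$, where
\[
\alpha_k=\Ave_{i\le4d_k}\big(\|\Lambda_kv_{k,i}\|_\W+\|\Lambda_k'v_{k,i}\|_\W\big).
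\]
\end{lemm}

\begin{proof}
Choose the bases independently according to Haar measure. Let $\Lambda\in\{\Lambda_k,\Lambda_k'\}$ and $v=v_{k,i}$. The vector $\Lambda v$ is orthogonal to $e$, and to all the basis vectors except the at most $14d_k$ vectors $w=v_{l,i'}$ with $|l-k|\le1$. For these, L\'evy's inequality gives $\bE|\ip{\Lambda v}w|^q\lesssim d_k^{-q/2}$. Indeed, if $w\ne v$, then conditionally on $v$ the vector $w$ is uniform on the unit sphere of a subspace of dimension at least $d_k$. If $w=v$, we use $\tr\Lambda=0$. Hence $\bE\|\Lambda v\|_\Z\lesssim\delta_k$. By \eqref{eq:nu}, $\bE\alpha_k\lesssim k^5\delta_k$, which is summable.
\end{proof}

Fix such bases, and a dense sequence $(t_k)$ in the Cantor set $\{-1,1\}^{\bN_0}$. For a finitely supported sequence $y=(y_m)_{m\ge0}$ with $y_m\in V_m$, define
\[
Q_ky=\sum_mt_k(m)P_ky_m\in H_k,\qquad\|y\|_\Y=\sum_m\|y_m\|_\Z+\Big(\sum_k\nu_k(Q_ky)^q\Big)^{1/q}.
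\]
Let $\Y$ be the completion. By Minkowski's inequality,
\begin{equation}\label{eq:Q}
\Big(\sum_k\delta_k^q|Q_ky|^q\Big)^{1/q}\le2\|y\|_\Y.
\end{equation}
The space $\Y$ is a subspace of the direct sum of $\ell_1(\ell_q)$ and an $\ell_q$-sum of finite-dimensional spaces. This direct sum is a separable dual, so $\Y$ has the Radon--Nikod\'ym property. Consequently, Lipschitz maps from open subsets of $\bR^n$ into $\Y$ are differentiable almost everywhere \cite[Chapters 5 and 6]{BL00}.

Finally, let $\X\subset\W$ be the set of all vectors
\begin{equation}\label{eq:X}
x=se+\sum_kx_k+\sum_{k\le s}x_k',\qquad s\ge0,\quad x_k\in H_k,\quad x_k'\in H_k',\quad|x_k|,|x_k'|\le2^{-k}.
\end{equation}
For an integer $m$, the part of $\X$ where $s\le m$ is compact and lies in the closure of $V_m$. Since $s\le\|x\|_\W$, every ball of $\X$ is contained in such a part. Placing $x\in V_m$ in the $m$-th coordinate defines an isometry from $(V_m,\|\cdot\|_\W)$ into $\Y$. Thus $\X$ is proper and its balls embed isometrically into $\Y$.

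\subsection{Linear embeddings of a block have a large trace}

From now on $D\ge1$ is fixed, and implicit constants may depend on $D$.

\begin{lemm}\label{lem:trace}
For all sufficiently large $k$, every linear map $T\colon H_k\to\Y$ with $\|x\|_\W\le\|Tx\|_\Y\le D\|x\|_\W$ for all $x\in H_k$ satisfies $|\tau(Q_kT)|\ge3/4$.
\end{lemm}

\begin{proof}
Write $d=d_k$, $\delta=\delta_k$ and $\tau=\tau(Q_kT)$. Averages are over $\vp\in\Psi_k$, and $G$ is a standard Gaussian vector in $H_k$. Since $\nu_k(\vp)\le\|\vp\|_\W\le\|T\vp\|_\Y$, the triangle inequality gives $(1-|\tau|)\|\vp\|_\W\le R_1+R_2+R_3$, where
\begin{gather*}
R_1=\sum_m\|(T\vp)_m\|_\Z,\qquad R_2=\nu_k(Q_kT\vp-\tau\vp)+\sum_{l\le k^2,\ l\ne k}\nu_l(Q_lT\vp),\\
R_3=\Big(\sum_{l>k^2}\nu_l(Q_lT\vp)^q\Big)^{1/q}.
\end{gather*}
As $\|\vp\|_\W\ge k\delta$, it suffices to show that $\Ave R_i\lesssim\delta$ for $i=1,2,3$.

We need two preliminary estimates. First, at most $6d$ of the vectors $v_{l,i}$ are not orthogonal to $H_k$, so $\bE\|G\|_\Z\lesssim d^{1/q}=\delta\sqrt d$. By \eqref{eq:nu}, $\bE\nu_k(G)\lesssim k^5\delta\sqrt{\log\#\Psi_k}\lesssim\delta\sqrt d$. Hence
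\begin{equation}\label{eq:gauss}
\bE\|TG\|_\Y\lesssim\delta\sqrt d.
\end{equation}
Second, if $S\colon H_k\to\ell_q$ is given by $Sx=(\ip x{z_i})_i$, then Lemma \ref{lem:rigid}(b) and Jensen's inequality give
\begin{equation}\label{eq:moment}
\Ave\|S\vp\|_q\le\Big(\sum_i\Ave|\ip\vp{z_i}|^q\Big)^{1/q}\le\sqrt{\frac2d}\Big(\sum_i|z_i|^q\Big)^{1/q}\le\frac2{\sqrt d}\,\bE\|SG\|_q.
\end{equation}

\smallskip
\noindent\underline{The term $R_1$.} The norm $\|\cdot\|_\Z$ is that of a subspace of $\ell_q$. Apply \eqref{eq:moment} to each component of $T$, sum over $m$, and use \eqref{eq:gauss}.

\smallskip
\noindent\underline{The term $R_2$.} Let $S_l=\delta_lQ_lT\colon H_k\to H_l$. By \eqref{eq:Q}, the Euclidean operator norms of the $S_l$ are bounded by a constant $C=C(D)$. View $S_l$ as a map from $\bR^d$ into $\bR^{d_l}\subset\ell_2$ and apply Lemma \ref{lem:rigid}(c). When $l\ne k$, use also Lemma \ref{lem:rigid}(a) to discard $\tau(S_l)\ip\vp\psi$ for $\psi\in\Psi_l$. By \eqref{eq:nu}, each summand of $R_2$ is then $O(k^{10}d^{-1/8})$ outside a proportion at most $4d^{-4}$ of the vectors $\vp$, and it is always $O(k^{10})$. So $\Ave R_2\lesssim k^{12}d^{-1/8}\lesssim\delta$.

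\smallskip
\noindent\underline{The term $R_3$.} For $l>k^2$ let $A_l=\{\psi\in\Psi_l\colon|S_l^*\psi|>Cd_l^{-1/8}\}$. When $k$ is large we have $2d\le d_l^{1/12}$, so Lemma \ref{lem:bessel}(ii) gives $\#A_l\le2d\,d_l^{1/4}\le d_l^{1/3}$. By Lemma \ref{lem:bessel}(i), $\sum_{\psi\in A_l}\ip z\psi^2\le2|z|^2$ for all $z\in H_l$.

If the $n$ largest coordinates in absolute value of a vector $\xi$ are deleted, what remains has $\ell_q$-norm at most $n^{-1/10}\|\xi\|_2$. Taking $n=l^{10}$, we obtain for all $x\in H_k$
\[
l\,\big\|(\ip{S_lx}\psi)_{\psi\in A_l}\big\|_q\le\nu_l(Q_lTx)+\sqrt2\,\delta_l|Q_lTx|.
\]
By \eqref{eq:Q}, the operator $Sx=(l\ip{S_lx}\psi)_{l>k^2,\,\psi\in A_l}$ therefore satisfies $\|Sx\|_q\le4\|Tx\|_\Y$. On the other hand, the definition of $A_l$ gives
\[
R_3\le\|S\vp\|_q+C\sum_{l>k^2}l^5d_l^{-1/8}.
\]
The sum is $O(\delta)$, and $\Ave\|S\vp\|_q\lesssim\delta$ by \eqref{eq:moment} and \eqref{eq:gauss}.
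\end{proof}

\subsection{The sign obstruction}

\begin{proof}[Proof of Theorem \ref{thm:proper}]
Assume that $f\colon\X\to\Y$ satisfies \eqref{eq:bilip}.

\smallskip
\noindent\underline{Step 1.} We attach to $f$ a sign $\epsilon_k$ for each large $k$.

Let $\rho$ be the nearest point retraction of $H_k$ onto its Euclidean ball of radius $2\sqrt{d_k}$, and let
\[
\Omega_k=\{(x,r)\in\X\times(0,\infty)\colon|P_kx|+2r\sqrt{d_k}\le2^{-k}\}.
\]
This set is path connected: first shrink $x$ linearly to $se$, then move $s$ to $0$, and then vary $r$. For $(x,r)\in\Omega_k$ define $u\colon H_k\to H_k$ by $u(z)=r^{-1}Q_kf(x+r\rho(z))$, and put
\[
\sigma_k(x,r)=\frac1{d_k}\bE\ip{u(G)}G=\bE\,\tau(u'(G)).
\]
The first expression shows that $\sigma_k$ is continuous on $\Omega_k$. By \eqref{eq:Q}, the Euclidean Lipschitz constant of $u$ is $O(d_k^{1/10})$. Lemma \ref{lem:conc} thus gives, uniformly on $\Omega_k$,
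\[
\bE|\tau(u'(G))-\sigma_k(x,r)|\lesssim d_k^{1/10-1/4}.
\]
At almost every $z$ with $|z|<2\sqrt{d_k}$, the map $z\mapsto r^{-1}f(x+rz)$ has a derivative to which Lemma \ref{lem:trace} applies. So for large $k$ we have $|\tau(u'(G))|\ge3/4$ with probability at least $3/4$. It follows that there is $k_1$ such that $|\sigma_k|\ge1/2$ on $\Omega_k$ for all $k\ge k_1$. By connectedness there are signs $\epsilon_k$ such that
\begin{equation}\label{eq:sign}
\epsilon_k\sigma_k(x,r)\ge\tfrac12\qquad\text{for all }k\ge k_1\text{ and }(x,r)\in\Omega_k.
\end{equation}

\smallskip
\noindent\underline{Step 2.} We differentiate $f$ on a compact cube, in the spirit of \cite[Proposition 3]{BL15}.

Fix an integer $s\ge0$. In \eqref{eq:X}, choose the $x_k$ and $x_k'$ independently and uniformly in their balls. By Fubini's theorem, almost surely they all lie in the open balls, and $f$ is differentiable at $x$ along every finite sum of the blocks $H_k$ ($k$ arbitrary) and $H_k'$ ($k\le s$). Fix such an $x$. The derivatives define a linear map $T^s=(T^s_m)_{m\ge0}$ from the span of these blocks into $\Y$, with $\|T^sz\|_\Y\le D\|z\|_\W$. Put
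\[
b^s_k=\big(\tau(P_kT^s_m|_{H_k})\big)_{m\ge0}.
\]
Then $\|b_k^s\|_1\lesssim\delta_k^{-1}$ and $\tau(Q_kT^s|_{H_k})=\ip{t_k}{b_k^s}$. By dominated convergence and rotation invariance,
\[
\lim_{r\to0}\sigma_k(x,r)=\frac1{d_k}\bE\ip{Q_kT^s\rho(G)}G=\kappa_k\ip{t_k}{b_k^s},
\]
where $\kappa_k=\bE\ip{\rho(G)}G/d_k\in(0,1]$. Hence \eqref{eq:sign} gives
\begin{equation}\label{eq:sign2}
\epsilon_k\ip{t_k}{b_k^s}\ge\tfrac12\qquad\text{for all }k\ge k_1\text{ and }s\in\bN_0.
\end{equation}

\smallskip
\noindent\underline{Step 3.} We compare traces in different dimensions.

Computing a trace on $K_k$ in the basis $(v_{k,i})_i$, we find
\[
b^s_{k+1}(m)-b^s_k(m)=\Ave_i\ip{T^s_m\Lambda_kv_{k,i}}{v_{k,i}}.
\]
Since $\sum_m|\ip{y_m}{v_{k,i}}|\le\|y\|_\Y$ for $y\in\Y$, this gives $\|b^s_{k+1}-b^s_k\|_1\le D\alpha_k$. So $(b^s_k)_k$ converges in $\ell_1$, uniformly in $s$, to some $b^s$, and $\sup_s\|b^s\|_1<\infty$.

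If $s\ge k_0$ and $m<s$, then $P_s'$ vanishes on $V_m$, and so $P_s'T^s_m=0$. Therefore
\[
-b^s_s(m)=\Ave_i\ip{T^s_m\Lambda_s'v_{s,i}}{v_{s,i}}\qquad(m<s).
\]
Hence $\sum_{m<s}|b^s_s(m)|\le D\alpha_s$, and
\begin{equation}\label{eq:escape}
\sum_{m<s}|b^s(m)|\le2D\sum_{k\ge s}\alpha_k\longrightarrow0\qquad(s\to\infty).
\end{equation}

\smallskip
\noindent\underline{Step 4.} We derive a contradiction.

By \eqref{eq:sign2} and uniform convergence, $\epsilon_k\ip{t_k}{b^s}\ge1/4$ for all $s$ and all large $k$. Thus $\ip{t_k}{b^0}\ip{t_k}{b^s}\ge1/16$ for these $k$. Every tail of $(t_k)$ is dense, so $\ip t{b^0}\ip t{b^s}\ge1/16$ for all $t\in\{-1,1\}^{\bN_0}$. Averaging over independent uniform signs gives
\[
\sum_mb^0(m)b^s(m)\ge\frac1{16}\qquad\text{for all }s\in\bN_0.
\]
But $(b^s)$ is bounded in $\ell_1$ and $b^0(m)\to0$ as $m\to\infty$. By \eqref{eq:escape}, the left-hand side tends to $0$ as $s\to\infty$, a contradiction.
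\end{proof}

\section{Final remarks and open problems}

\subsection{More regular host spaces}
The host space in Theorem \ref{thm:proper} contains $\ell_1$, and the proof relies on a trace argument that is typical of the failure of the approximation property. We do not know whether either feature is needed.

\begin{prob}
Let $\X$ be proper, and let $\Y$ be reflexive or have the bounded approximation property. Does $c_\Y^\loc(\X)<\infty$ imply $c_\Y(\X)<\infty$?
\end{prob}

\subsection{Complex scalars}
Theorems \ref{thm:two} and \ref{thm:upper} apply to complex Banach spaces, regarded as real ones. Both of our examples, however, exploit the sign of a real coefficient.

\begin{prob}
What is the least constant in \eqref{eq:alpha} when $\Y$ ranges over complex Banach spaces? Does Theorem \ref{thm:proper} hold with a complex host space?
\end{prob}

\end{document}
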